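\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\title{Thomass\'e's girth conjecture for regular digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thomass\'e conjectured that minimum out-degree $d$ and girth $g$ force a directed path of length $(g-1)d$. This fails for every $g\ge4$, but the counterexamples are far from regular. We prove that, for fixed $g$ and large $d$, every connected $d$-regular digraph of order $n$ and girth at least $g$ contains a directed path of length $\min\{n-1,(g-1)d\}$. For regular digraphs of large degree, the conjecture is therefore equivalent to the Behzad--Chartrand--Wall conjecture. Without regularity, we obtain length $(1/2-o(1))gd$ whenever $g=o(d/\log d)$.
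\end{abstract}

\section{Introduction}

Join each residue modulo $(g-1)d+1$ to the $d$ residues that follow it. The resulting digraph is $d$-regular, has girth $g$, and its longest paths have length $(g-1)d$. Thomass\'e~\cite{Thomasse} proposed that this example is extremal.

\begin{conjecture}[Thomass\'e]\label{conj}
Every digraph of minimum out-degree at least $d$ and girth at least $g$ contains a directed path of length $(g-1)d$.
\end{conjecture}

This would imply the Caccetta--H\"aggkvist conjecture~\cite{CH} that every such digraph has more than $(g-1)d$ vertices. The regular case of the latter is an older conjecture of Behzad, Chartrand and Wall~\cite{BCW}.

For $g=3$, Jackson~\cite{Jackson} proved Conjecture~\ref{conj} when the in-degrees are also at least $d$. Ren, Xue and Yang~\cite{RXY} proved the case $g=3$ asymptotically, and Cheng and Folz~\cite{CF} and Brukhman~\cite{Brukhman} then settled it. For $g\ge4$ the conjecture is false: Bai and Manoussakis~\cite{BM} (for even $g$) and Cheng and Keevash~\cite{CK} (for all $g$) found examples whose longest paths have length $\lceil g/2\rceil d+O(g)$. Cheng and Folz conjecture that $\lceil g/2\rceil d$ is always attainable.

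The examples of Cheng and Keevash have in-degrees ranging from $1$ to $d^2$. For regular digraphs they found paths of length $\Omega(gd/\log d)$, and they noted that even the bound $\Omega(gd)$ was open there. We show that in this setting Thomass\'e's original bound holds for large $d$ whenever there is room for the path.

\begin{theorem}\label{main}
For every $g\ge2$ there is $d_0$ such that, for all $d\ge d_0$, every connected $d$-regular digraph of order $n$ and girth at least $g$ contains a directed path of length $\min\{n-1,(g-1)d\}$.
\end{theorem}

Hence, for each $g$, Conjecture~\ref{conj} for regular digraphs of large degree is equivalent to the Behzad--Chartrand--Wall conjecture. One direction follows by applying Theorem~\ref{main} to a component. For the other, blowing up a $d$-regular digraph with at most $(g-1)d$ vertices gives such digraphs of the same girth and arbitrarily large degree.

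We do not prove the Behzad--Chartrand--Wall conjecture, but its known cases now carry over to paths. For large $d$, Conjecture~\ref{conj} holds for regular bipartite digraphs by~\cite{AGHL}, and for vertex-transitive digraphs by~\cite{Hamidoune}. Shen~\cite{Shen} proved that order $n$ and minimum out-degree $d$ force a cycle of length at most $\lceil n/d\rceil+73$. So for large $d$, every $d$-regular digraph of girth $g$ has a path of length $(g-74)d$.

Theorem~\ref{main} follows from a stronger result, which also gives long cycles. Let $\alpha_g$ be the infimum of $|V(H)|/\delta^+(H)$ over digraphs $H$ of girth at least $g$ and minimum out-degree $\delta^+(H)\ge1$. Chv\'atal and Szemer\'edi~\cite{CS} proved that order $n$ and minimum out-degree $d$ force a cycle of length at most $2n/(d+1)$. With Shen's bound and the opening example, this gives
\begin{equation}\label{alpha}
\max\{g/2,\ g-74\}\le\alpha_g\le g-1 .
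\end{equation}
The Caccetta--H\"aggkvist conjecture predicts that $\alpha_g=g-1$.

\begin{theorem}\label{dichotomy}
Let $g\ge2$ and $0<\eps<1$. For all sufficiently large $d$, every connected $d$-regular digraph $D$ of girth at least $g$ has the following properties.
\begin{enumerate}
\item[(a)] $D$ contains a cycle of length at least $(\alpha_g-\eps)d$.
\item[(b)] $D$ is Hamiltonian or contains a path of length at least $(2\alpha_g-\eps)d$.
\end{enumerate}
\end{theorem}

For digraphs that need not be regular, a separate and shorter argument gives the following bound.

\begin{theorem}\label{general}
Let $d,g\ge2$, let $D$ have order $n$, minimum out-degree at least $d$ and girth at least $g$, and put $b=\min\{n,d^g\}$. Then $D$ contains a path of length at least $gd/2-3g\sqrt{d\log b}$.
\end{theorem}

The bound is $(1/2-o(1))gd$ when $g=o(d/\log d)$ or $n=e^{o(d)}$, and the examples above show that the constant $1/2$ is best possible. This falls short of the Cheng--Folz conjecture: it has an error term, misses the rounding for odd $g$, and says nothing when $b$ is exponential in $d$.

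\paragraph{Proof idea.}
We reserve a small random set $R$ of vertices and cover most of the others by disjoint paths of a large fixed order. We then join these paths greedily through $R$. When the process stops, every path that starts just beyond a certain ball in $R$ has been used, and these paths lie on one cycle. Regularity makes this cycle almost as long as the ball, rescaled by the density of $R$. If the cycle is short, then the ball has almost stopped growing, and it reveals an almost closed set in $D$ that is hardly larger than the cycle. Such a set has about $\alpha_gd$ vertices or more.

If many vertices lie outside this set, we find a second long cycle among them. The two cycles give a path of length about $2\alpha_gd\ge gd$, so the factor $2$ lost in the Chv\'atal--Szemer\'edi bound is recovered. If $D$ has no sparse cut at all, then it is dense, and we show that it is Hamiltonian.

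\subsection{Notation}

Digraphs are finite and have no loops or parallel arcs, but cycles of length two are allowed. Paths, cycles and walks are directed, and their length is their number of arcs. The \emph{girth} and \emph{circumference} are the lengths of a shortest and a longest cycle. A \emph{cycle factor} is a spanning union of disjoint cycles. We write $N^+(v)$ and $N^-(v)$ for the out- and in-neighbourhoods of $v$. We write $e(S)$ for the number of arcs inside $S$, and $e(S,\bar S)$ for the number from $S$ to its complement.

A digraph is \emph{$d$-regular} if all in- and out-degrees equal $d$. It is \emph{$(d,\gamma)$-regular} if it is nonempty and they all lie in $[(1-\gamma)d,(1+\gamma)d]$. In a $d$-regular digraph $e(S,\bar S)=e(\bar S,S)$, so a connected one is strongly connected. A \emph{$\theta$-sparse cut} of a $d$-regular digraph is a set $S$ with $|S|,|\bar S|\ge d/2$ and $e(S,\bar S)<\theta d^2$.

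The notation $x\ll y$ means that $x>0$ is chosen sufficiently small in terms of $y$ and the constants fixed earlier. Logarithms are natural. See~\cite{AS} for the local lemma and the martingale inequalities that we use.

\section{From almost closed sets to long paths}

The first lemma turns a short circumference into a small set that keeps nearly all of its out-degree. The second handles the case in which this set is nearly the whole digraph.

\begin{lemma}[Almost closed set]\label{closed}
For all $B\ge1$ and $0<\eps<1$ there is $\gamma>0$ such that the following holds for all sufficiently large $d$. If $D$ is $(d,\gamma)$-regular and has circumference $c<Bd$, then there is a nonempty set $U\subseteq V(D)$ with
\[
|U|\le(1+\eps)c\qquad\text{and}\qquad\delta^+(D[U])\ge(1-\eps)d .
\]
\end{lemma}

\begin{lemma}[Hamilton cycle]\label{hamilton}
For every integer $B\ge1$, every $\theta>0$ and all sufficiently large $d$, every $d$-regular digraph with at most $Bd$ vertices and no $\theta$-sparse cut is Hamiltonian.
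\end{lemma}

\begin{proof}[\textbf{Proof of Theorem~\ref{dichotomy}}]
Apply Lemma~\ref{closed} with $g$ and $\eps/(6g)$ in place of $B$ and $\eps$, and let $\gamma$ be the resulting constant. Consider a $(d,\gamma)$-regular digraph of girth at least $g$ and circumference $c<gd$. Its set $U$ satisfies $|U|\ge\alpha_g(1-\eps/(6g))d$, so $c\ge\alpha_g(1-\eps/(3g))d$. As $\alpha_g\le g$, we conclude that
\begin{equation}\label{cycle}
\begin{gathered}
\text{every $(d,\gamma)$-regular digraph of girth at least $g$}\\
\text{has a cycle of length at least $(\alpha_g-\eps/3)d$.}
\end{gathered}
\end{equation}
This proves (a).

Put $\theta=\min\{\gamma/3,1/5\}^2$, and suppose first that $D$ has a $\theta$-sparse cut $S$. From each of $S$ and $\bar S$, delete the vertices with more than $\sqrt\theta d$ out-neighbours, or more than $\sqrt\theta d$ in-neighbours, on the other side. Each side loses fewer than $2\sqrt\theta d<d/2$ vertices, and what remains of it is $(d,\gamma)$-regular. By \eqref{cycle}, there are disjoint cycles $C_1$ and $C_2$, each of length at least $(\alpha_g-\eps/3)d$.

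As in~\cite[Claim~10]{CK}, a shortest path from $C_1$ to $C_2$ extends at both ends to a path containing every vertex of the two cycles. This path has length at least $(2\alpha_g-\eps)d$.

Now suppose that $D$ has no $\theta$-sparse cut. We may assume that its circumference is less than $2gd$, since otherwise (b) holds. Apply Lemma~\ref{closed} with $2g$ and $\theta/(5g)$ in place of $B$ and $\eps$. The resulting set satisfies
\[
d/2\le|U|\le4gd\qquad\text{and}\qquad e(U,\bar U)\le\frac{\theta d}{5g}\,|U|<\theta d^2 .
\]
Since $U$ is not a $\theta$-sparse cut, $|\bar U|<d/2$. Thus $D$ has at most $5gd$ vertices, and it is Hamiltonian by Lemma~\ref{hamilton}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
Apply Theorem~\ref{dichotomy}(b) with $\eps=1/2$. A Hamilton cycle contains a path of length $n-1$, and $2\alpha_g-1/2>g-1$ by \eqref{alpha}.
\end{proof}

\section{Proof of the almost closed set lemma (Lemma~\ref{closed})}

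Choose $\eta\ll\eps,1/B$ and put $L=\lceil2B/\eta\rceil+1$. Then choose an integer $T$ and a constant $\gamma$ with $1/d\ll\gamma\ll1/T\ll\eta$. Let
\[
k=\eta d,\qquad p_i=\frac{1-2\eta}{T}\,(1+5\gamma)^{i-1}\quad(1\le i\le T).
\]
Note that $\eta+p_1+\dots+p_T\le1$.

Cheng and Keevash~\cite{CK} also begin with a random partition. Building paths from matchings between random layers, and joining them through reserved vertices, is an approach used for undirected graphs by Montgomery, M\"uyesser, Pokrovskiy and Sudakov~\cite{MMPS}.

\subsection{Constructing the segments}

Let $w_j(a,b)$ be the number of walks of length $j$ from $a$ to $b$ in $D$.

\begin{claim}\label{partition}
There are disjoint sets $R,V_1,\dots,V_T\subseteq V(D)$ with the following properties.
\begin{enumerate}
\item[(i)] Every vertex has $(1\pm2\gamma)k$ out-neighbours in $R$ and $(1\pm2\gamma)p_id$ out-neighbours in each $V_i$. The same holds for in-neighbours.
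\item[(ii)] For $j\in\{2,3\}$ and all $a,b\in V(D)$, at most $\eta^{j-1}w_j(a,b)+\gamma d^{j-1}$ walks of length $j$ from $a$ to $b$ have all their internal vertices in $R$.
\end{enumerate}
\end{claim}

\begin{proof}
Independently place each vertex in $R$ with probability $\eta$, in $V_i$ with probability $p_i$, and in none of these sets otherwise.

The internal vertices of a walk of length at most three are distinct, so the count in (ii) has expectation $\eta^{j-1}w_j(a,b)$. It depends on the at most $4d$ vertices of $N^+(a)\cup N^-(b)$, and each of them affects it by at most $4d^{j-2}$. By the bounded differences inequality, each individual condition in (i) or (ii) fails with probability $e^{-\Omega(d)}$.

We need (ii) only when $w_j(a,b)>0$. Each vertex therefore affects $O(d^4)$ conditions, and each condition is mutually independent of all but $O(d^5)$ others. The Lov\'asz local lemma gives the required sets.
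\end{proof}

Every vertex of $V_i$ has at least $(1-2\gamma)p_{i+1}d\ge(1+2\gamma)p_id$ out-neighbours in $V_{i+1}$. Every vertex of $V_{i+1}$ has at most $(1+2\gamma)p_id$ in-neighbours in $V_i$. By Hall's theorem, the arcs from $V_i$ to $V_{i+1}$ contain a matching covering $V_i$. Following these matchings gives, for \emph{every} $x\in V_1$, a path $S_x$ that starts at $x$ and has $T$ vertices. We call these paths \emph{segments}. They are pairwise disjoint and avoid $R$.

\subsection{Joining the segments into a cycle}

\begin{claim}\label{ball}
There is a nonempty set $J\subseteq R$ with $|J|\le\eta c/(1-3\eta)$ and $\delta^+(D[J])\ge(1-3\eta)k$.
\end{claim}

\begin{proof}
Consider paths of $D$ of the form
\[
P=S_{x_1}Q_1S_{x_2}Q_2\cdots Q_{m-1}S_{x_m},
\]
where each $Q_i$ is a nonempty path in $D[R]$ with at most $L$ vertices. Choose one with $m$ maximum, and let $y$ be its last vertex.

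Put $M=\lceil Bd/T\rceil$. Since $c<Bd$, no cycle contains $M$ segments. Let $F$ be the set of vertices on the paths $Q_i$ with $i>m-M$. Then $|F|\le ML\le\eta k$, by the choice of $T$.

For $1\le j\le L$, let $W_j$ consist of the last vertices of the paths in $D[R\setminus F]$ that start in $N^+(y)$ and have at most $j$ vertices. By (i), $W_1$ is nonempty.

The set $W_L$ avoids $P$. Otherwise, follow one of the defining paths until it first meets $P$. This happens on some $Q_i$ with $i\le m-M$, and so closes a cycle containing the $m-i\ge M$ segments $S_{x_{i+1}},\dots,S_{x_m}$.

Let $X$ be the set of vertices of $V_1$ with an in-neighbour in $W_L$. For each $x\in X$ there is a path from $y$ to $x$ with between $1$ and $L$ internal vertices, all in $W_L$. The maximality of $m$ therefore gives $X\subseteq\{x_1,\dots,x_m\}$. Returning from $y$ to the earliest vertex of $X$ on $P$ closes a cycle containing $S_x$ for every $x\in X$. Hence $c\ge T|X|$.

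Counting the arcs from $W_L$ to $X$ with (i) gives $(1+2\gamma)k|X|\ge(1-2\gamma)p_1d|W_L|$. Since $Tp_1=1-2\eta$, it follows that
\[
|W_L|\le\frac{\eta c}{1-3\eta}\le2Bk .
\]
Thus $|W_{j+1}\setminus W_j|\le2Bk/(L-1)\le\eta k$ for some $j<L$. Put $J=W_j$. All out-neighbours in $R$ of a vertex of $J$ lie in $W_{j+1}\cup F$, so $\delta^+(D[J])\ge(1-2\gamma-2\eta)k\ge(1-3\eta)k$.
\end{proof}

\subsection{Lifting the ball to $D$}

Let $s=|J|/\eta$, so that $s\le c/(1-3\eta)\le2Bd$. For $v\in V(D)$ define
\[
\varphi(v)=\frac{|N^-(v)\cap J|}{(1+2\gamma)k},\qquad
\psi(v)=\frac{|N^+(v)\cap J|}{(1+2\gamma)k}.
\]
Both functions take values in $[0,1]$, by (i). Since all degrees are at most $(1+\gamma)d$, each of them has sum at most $s$. We show that they are close to the indicator function of one almost closed set.

For $j\in\{2,3\}$, the digraph $D[J]$ has at least $(1-9\eta)|J|k^j$ walks of length $j$. Sum (ii) over all $a,b\in J$. The total error $|J|^2\gamma d^{j-1}$ is at most $\eta|J|k^j$, because $|J|\le2Bk$ and $\gamma\ll\eta$. Therefore
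\[
\sum_{a,b\in J}w_j(a,b)\ge(1-10\eta)\frac{|J|k^j}{\eta^{j-1}}=(1-10\eta)sk^2d^{j-2}.
\]
Classifying these walks by their internal vertices gives
\begin{equation}\label{walks}
\sum_v\varphi(v)\psi(v)\ge(1-11\eta)s,\qquad
\sum_{u\to v}\varphi(u)\psi(v)\ge(1-11\eta)sd .
\end{equation}

Let $U_0=\{v:\varphi(v)+\psi(v)\ge1\}$, and let $\chi$ be its indicator function. For $x,y\in[0,1]$ we have $\min\{x+y,2-x-y\}\le2(x+y-2xy)$. The first inequality in \eqref{walks} thus yields
\[
\sum_v\bigl(|\varphi(v)-\chi(v)|+|\psi(v)-\chi(v)|\bigr)\le44\eta s .
\]
In particular, $|U_0|\le(1+44\eta)s\le\min\{(1+\eps)c,\,3Bd\}$. The second inequality in \eqref{walks} yields
\[
e(U_0)\ge(1-11\eta)sd-2d\cdot44\eta s=(1-99\eta)sd .
\]
So $U_0$ is nonempty and $e(U_0)\ge(1-150\eta)d|U_0|$.

All out-degrees are at most $(1+\gamma)d$. Hence at most $151\sqrt\eta\,|U_0|$ vertices of $U_0$ have fewer than $(1-\sqrt\eta)d$ out-neighbours in $U_0$. Deleting them leaves a nonempty set $U$ with
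\[
\delta^+(D[U])\ge(1-\sqrt\eta-453B\sqrt\eta)d\ge(1-\eps)d.\qed
\]

\section{Proof of the Hamilton cycle lemma (Lemma~\ref{hamilton})}

We follow the method of Lo, Patel and Y\i ld\i z~\cite{LPY} for partitioning dense regular digraphs into cycles, which builds on~\cite{KLOS}. The lemma may be implicit in their work. We give a full proof from the following theorem.

\begin{theorem}[K\"uhn, Osthus and Treglown~\cite{KOT}]\label{kot}
For every $0<\alpha<1$ there is $\tau>0$ such that the following holds for all $0<\nu\le\tau$ and all sufficiently large $m$. Let $H$ be a digraph on $m$ vertices with all in- and out-degrees at least $\alpha m$. Suppose that, for every set $S$ with $\tau m<|S|<(1-\tau)m$, at least $|S|+\nu m$ vertices have at least $\nu m$ in-neighbours in $S$. Then $H$ is Hamiltonian.
\end{theorem}

Let $D$ be as in Lemma~\ref{hamilton}. Take $\tau$ from Theorem~\ref{kot} with $\alpha=1/(7B^2)$, let $\mu\ll1/B$, and choose
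\[
1/d\ll\lambda_0\ll\lambda_1\ll\dots\ll\lambda_{4B}\ll\mu,\tau,\theta .
\]
Let $G$ be the $d$-regular bipartite graph with sides $V^+=\{v^+:v\in V(D)\}$ and $V^-=\{v^-:v\in V(D)\}$, in which $u^+v^-$ is an edge whenever $u\to v$. We identify edges of $G$ with arcs of $D$. The perfect matchings of $G$ are then the cycle factors of $D$.

\subsection{Splitting along sparse cuts}

Start with the partition of $V(G)$ into one part. When there are $r$ parts, split one of them, if possible, into two sets of size at least $d/2$ joined by fewer than $\lambda_rd^2$ edges. The process stops with $r\le4B$ parts $X_1',\dots,X_r'$. Put
\[
\lambda=\lambda_r,\qquad\zeta=2\lambda_{r-1},\qquad\xi=\zeta^{1/3}.
\]
Then $\xi\ll\lambda$, and at most $\zeta d^2$ edges join different parts.

At most $2\sqrt\zeta d$ vertices have more than $\sqrt\zeta d$ neighbours outside their part. Move each of them to a part $X_i'$ that contains at least $d/r$ of its neighbours, and call the new parts $X_1,\dots,X_r$. Every vertex now has at least $d/(5B)$ neighbours in its own part. Call an edge between different new parts a \emph{cross edge}. There are at most $3\sqrt\zeta d^2$ cross edges.

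\subsection{Balancing the parts}

\begin{claim}\label{balance}
There is a matching $M$ of at most $12B\sqrt\zeta d$ cross edges whose arcs contain no cycle of $D$, and such that each set $Y_i=X_i\setminus V(M)$ has equally many vertices in $V^+$ and $V^-$.
\end{claim}

\begin{proof}
Call a cross edge \emph{heavy} if one of its ends has at least $\mu d$ neighbours in the part of the other end, and \emph{light} otherwise. Each vertex of $G$ lies on at most $r\mu d$ light edges. Let $E_{ij}$ be the set of light edges from $X_i\cap V^+$ to $X_j\cap V^-$, and call it \emph{large} if $|E_{ij}|\ge d/r^2$.

Order $V(D)$ uniformly at random. The number of forward arcs in $E_{ij}$ has mean $|E_{ij}|/2$. Its variance is at most $r\mu d|E_{ij}|$, since each arc shares a vertex of $D$ with at most $4r\mu d$ light arcs. If $E_{ij}$ is large, Chebyshev's inequality shows that fewer than a quarter of its arcs are forward with probability at most $16r^3\mu$. So we may fix an order in which at least a quarter of every large $E_{ij}$ is forward. Call an edge \emph{allowed} if it is heavy or is a forward arc in a large $E_{ij}$.

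Form a network on $V(G)\cup\{1,\dots,r\}$ with the following arcs, all of capacity one: from $i$ to each vertex of $X_i\cap V^+$, from $u^+$ to $v^-$ for each allowed edge $u^+v^-$, and from each vertex of $X_i\cap V^-$ to $i$. Give node $i$ the supply
\[
b_i=|X_i\cap V^+|-|X_i\cap V^-|,
\]
and give all other nodes supply zero.

As $G$ is $d$-regular, $db_i$ equals the number of cross edges at $X_i\cap V^+$ minus the number at $X_i\cap V^-$. Sending $1/d$ along every cross edge would therefore meet the supplies. Modify this flow as follows. Spread the flow of each large $E_{ij}$ evenly over its forward arcs, and discard the flow of the other sets $E_{ij}$. The flow through each vertex of $G$ is now at most $1-1/(5B)+4r\mu\le1$, and the total amount discarded is less than one.

It follows that the supply of any set of nodes exceeds the capacity leaving it by less than one. Both quantities are integers, so the capacity is at least the supply. By the max-flow min-cut theorem, some integral flow meets the supplies exactly.

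After cycles of this flow are removed, it is a union of $\frac12\sum_i|b_i|\le3\sqrt\zeta d$ paths, each using fewer than $r$ cross edges. These cross edges form a matching $M$ with the required size and balance.

It remains to destroy the cycles of $D$ in $M$. Treat its heavy edges one at a time. For a heavy edge $xy$, suppose that $x$ has at least $\mu d$ neighbours in the part of $y$. Replace $y$ by such a neighbour whose underlying vertex of $D$ meets no arc of the current matching. This is possible because $2|M|<\mu d$, and it preserves the balance. In the end, each replacement arc has an end that meets no other arc of $M$. All the other arcs of $M$ are forward, so no cycle remains.
\end{proof}

Each $Y_i$ differs from $X_i'$ in at most $\xi d$ vertices. Each $G[Y_i]$ has minimum degree at least $d/(6B)$, and
\begin{equation}\label{outside}
\text{all but at most $\xi d^2$ edges of $G$ lie inside one of $Y_1,\dots,Y_r$.}
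\end{equation}
Moreover, for every $Z\subseteq Y_i$,
\begin{equation}\label{expand}
|Z|,\,|Y_i\setminus Z|\ge3\lambda d\quad\Longrightarrow\quad e_G(Z,Y_i\setminus Z)\ge\lambda d^2/2 .
\end{equation}
Indeed, if both sets have at least $2d/3$ vertices, then $Z\cap X_i'$ and $X_i'\setminus Z$ have at least $d/2$ vertices each. They are joined by at least $\lambda d^2$ edges because the splitting stopped, and at most $\xi d^2$ of these have an end outside $Y_i$. If instead one of the two sets has at most $2d/3$ vertices, then at least $3\lambda d\cdot d/3$ edges of $G$ leave it, and \eqref{outside} applies.

\subsection{Merging the cycles}

\begin{claim}\label{merge}
Label the vertices of $Y_i\cap V^+$ as $a_1,\dots,a_m$ and those of $Y_i\cap V^-$ as $b_1,\dots,b_m$, in any way. Let $H$ be the digraph on $\{1,\dots,m\}$ in which $j\to j'$ whenever $j\ne j'$ and $a_jb_{j'}\in E(G)$. Then $H$ is Hamiltonian.
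\end{claim}

\begin{proof}
We have $d/(6B)\le m\le Bd$, and all in- and out-degrees of $H$ are at least $d/(6B)-1\ge m/(7B^2)$. We check the remaining hypothesis of Theorem~\ref{kot} with $\nu=\lambda/(20B^2)$.

Let $\tau m<|S|<(1-\tau)m$ and $A=\{a_j:j\in S\}$. Let $N$ be the set of vertices $b_j$ with at least $2\nu m$ neighbours in $A$. Their indices have at least $\nu m$ in-neighbours in $S$, so it suffices to show that $|N|\ge|A|+\nu m$.

Suppose otherwise, and put $Z=A\cup N$. At most $2\nu m^2$ edges join $A$ to $Y_i\setminus Z$. By \eqref{outside}, $e_G(A,N)\ge d|A|-\xi d^2-2\nu m^2$. Consequently
\[
e_G(Z,Y_i\setminus Z)\le2\nu m^2+d|N|-e_G(A,N)\le(\xi+5B^2\nu)d^2<\lambda d^2/2 .
\]
Both $Z$ and $Y_i\setminus Z$ have more than $\tau m\ge3\lambda d$ vertices, which contradicts \eqref{expand}.
\end{proof}

In particular, each $G[Y_i]$ has a perfect matching. Together with $M$, these matchings form a cycle factor of $D$. We modify it for $i=1,\dots,r$ in turn.

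At step $i$, delete the arcs of the factor that lie in $G[Y_i]$. The cycles containing them break into $m=|Y_i|/2$ paths, some of which may be single vertices. If the $j$th path runs from $u$ to $v$, put $a_j=v^+$ and $b_j=u^-$. Claim~\ref{merge} joins all these paths into one cycle, using a new perfect matching of $G[Y_i]$.

Each step only merges the vertex sets of cycles. So in the final factor, for every $i$, all vertices of $D$ that have a copy in $Y_i$ lie on a single cycle. Since $M$ contains no cycle, every cycle of the factor uses an edge of some $G[Y_i]$, and hence has at least $d/(6B)$ vertices.

Suppose that the factor has more than one cycle, and let $S$ be the vertex set of a shortest one. No arc from $S$ to $\bar S$ lies in any $G[Y_i]$, so $e(S,\bar S)\le\xi d^2$ by \eqref{outside}. If $|S|\ge d/2$, then $S$ is a $\theta$-sparse cut. If $|S|<d/2$, then $e(S,\bar S)\ge|S|d/2\ge d^2/(12B)$. Both cases are impossible, so the factor is a Hamilton cycle.\qed

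\section{Digraphs that need not be regular (Theorem~\ref{general})}

We grow a path backwards from its last vertex, as in the heavy path theorem of Bollob\'as and Scott~\cite{BS}. Each step is chosen at random, so that the path returns only slowly to any given out-neighbourhood.

Delete arcs so that every out-degree equals $d$, and pass to a sink strongly connected component. We may assume that there is no path of length $gd$. The Chv\'atal--Szemer\'edi bound gives $n\ge gd/2$, and $d^g\ge gd$, so $gd\le2b$.

Put $\rho(x,x)=g$, and $\rho(x,u)=\min\{\operatorname{dist}(x,u),g\}$ for $x\ne u$. Then $\rho(x,u)+\rho(u,x)\ge g$ for all $x$ and $u$. For each $x$, at most $b$ vertices $u$ satisfy $\rho(x,u)<g$.

\begin{claim}\label{lottery}
Every nonempty vertex set $A$ carries a probability distribution such that a random $u\in A$ satisfies
\[
\mathbb E\,\rho(x,u)\ge g/2\quad\text{for all }x\in A,\qquad
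\mathbb E\,\bigl|\{x\in A:\rho(x,u)<g\}\bigr|\le2b .
\]
\end{claim}

\begin{proof}
If $|A|>2b$, choose $u$ uniformly. Each $x$ then has $\rho(x,u)<g$ with probability at most $b/|A|<1/2$, which gives both bounds.

If $|A|\le2b$, the second bound is automatic. For any distribution on $A$, two independent samples $x,u$ satisfy $\mathbb E\,\rho(x,u)\ge g/2$. The minimax theorem now gives the first bound.
\end{proof}

Choose a vertex $v_0$, and let $R_0$ be a sink strongly connected component of $D-v_0$. We construct a path $v_t\to\dots\to v_0$ and a strongly connected set $R_t$ disjoint from it. All out-neighbours of $R_t$ lie in $R_t$ or on the path, and $A_t=N^-(v_t)\cap R_t$ is nonempty.

Choose $v_{t+1}\in A_t$ according to Claim~\ref{lottery}, and stop if $R_t=\{v_{t+1}\}$. Otherwise, let $R_{t+1}$ be a sink strongly connected component of $D[R_t]-v_{t+1}$. It sends an arc to $v_{t+1}$, because $D[R_t]$ is strongly connected. The process stops at a vertex $v_m$ with $m<gd$. All $d$ out-neighbours of $v_m$ lie on the path, so $v_m\in A_t$ for exactly $d$ values of $t$.

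For a vertex $x$, let $t_1<t_2<\cdots$ be the times at which $x\in A_t$. Put $Y_i=\rho(x,v_{t_i+1})$, with $Y_i=g$ if $t_i$ does not exist. Each $Y_i$ lies in $[0,g]$ and has conditional expectation at least $g/2$, given the choices made before it is determined. If $t_{i+1}$ exists, then $x\to v_{t_{i+1}}\to\dots\to v_{t_i+1}$ is a path, and so
\begin{equation}\label{gap}
t_{i+1}-t_i\ge Y_i .
\end{equation}

Let $h=\sqrt{d\log(4b^2)}$. Call $x$ \emph{exposed} if some $Y_i<g$, and \emph{bad} if $Y_1+\dots+Y_{d-1}<g(d/2-1-h)$. Every bad vertex is exposed. By Claim~\ref{lottery}, the expected number of exposed vertices is at most $2b\cdot gd\le4b^2$.

Condition on the process up to the first index $i$ with $Y_i<g$. For $x$ to be bad, the terms $Y_j-g/2$ with $i<j<d$ must sum to less than $-gh$. By the Azuma--Hoeffding inequality, this has probability at most $e^{-2h^2/d}=(4b^2)^{-2}$.

The expected number of bad vertices is thus less than one, so some outcome has none. In that outcome, \eqref{gap} applied to $x=v_m$ gives
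\[
m\ge g(d/2-1-h)\ge gd/2-3g\sqrt{d\log b}.\qed
\]

\section*{AI declaration}

This paper was written by an AI system. Its proofs have not been refereed or formally verified.

\end{document}
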